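# The closability threshold for smeared vertex operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Sobolev regularity that closability of a smeared vertex operator forces on its test function. For the free vertex operator of real charge $\gamma\neq0$ the critical exponent is $\min(\gamma^2-1,1)/2$, and for $\gamma^2<2$ the condition is necessary and sufficient. Below the threshold the graph is dense. We also prove a necessary condition, with the optimal exponent $1/2$, for all nonconstant fields of all simple unitary vertex operator algebras.

## 1 Introduction

Boenkost and Constantinescu [BC] realized the free vertex operator $V(\gamma,z)$, $0<|z|<1$, as a densely defined operator in Fock space. Boenkost [B1] then showed that its adjoint has domain $\{0\}$. In [B2, Korollar 3.6.7] he gave a criterion for a single Wick exponential with arbitrary coefficients. These proofs use coherent states, on which a single exponential acts explicitly.

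Later work concerns the regularizing effect of smearing. Rehren [R] and Constantinescu and Scharf [CS] proved $L^2$-bounds for charges at most one. Carpi and Weiner [CW] treated the stress tensor with nonsmooth test functions. In any unitary vertex operator algebra smooth test functions give closable operators [RTT], and energy bounds and bounded regularized insertions are studied in [HT] and [WY]. All of these give sufficient conditions. We know of no necessary Sobolev condition, except for fields linear in creation and annihilation operators.

In this note we smear with an arbitrary formal Fourier series. The operator $V(\gamma,z)$ corresponds to exponentially growing coefficients. We show that closability is lost much earlier, and we find the exact exponent for real charges. As in [B1], we test the adjoint against a sequence of states. Ours are created by the conjugate field, and the main work is a bilinear Sobolev estimate for them. Section 5 treats theories without a free field description.

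## 2 Statement of the result

Let $\mathcal H=\bigoplus_{k\ge0}\mathcal H_k$ be the Fock space of $[a_n,a_m]=n\delta_{n,-m}$, graded by energy, with vacuum $\Omega$. Let $D$ be the space of finite energy vectors. Scalar products are linear in the second argument. For $\gamma\in\mathbb C\setminus\{0\}$ define the modes $V_n=V_n(\gamma):\mathcal H_k\to\mathcal H_{k-n}$ by
$$
V(\gamma,z)=\exp\Big(\gamma\sum_{l\ge1}\frac{z^l}{l}a_{-l}\Big)\exp\Big(-\gamma\sum_{l\ge1}\frac{z^{-l}}{l}a_l\Big)=\sum_{n\in\mathbb Z}V_nz^{-n}.
$$
Put $\sigma=(|\gamma|^2-1)/2$ and $\langle n\rangle=1+|n|$. For a complex sequence $f=(f_n)_{n\in\mathbb Z}$ let $f_-$ and $f_+$ be its parts with $n\le0$ and $n>0$. Set
$$
\|f\|_s^2=\sum_n\langle n\rangle^{2s}|f_n|^2,\qquad \|f\|_{\sigma,s}^2=\|f_-\|_\sigma^2+\|f_+\|_s^2 ,
$$
and write $f\in H^s$ if $\|f\|_s<\infty$. We shall see that
$$
V(\gamma,f)=\sum_nf_nV_n
$$
is defined on $D$ exactly when $f_-\in H^\sigma$. We always take $D$ as its domain.

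**Theorem 1.** *Let $\gamma\ne0$ and $f_-\in H^\sigma$.*

*(i) If $\gamma$ is real and $\gamma^2<2$, then $V(\gamma,f)$ is closable if and only if $f\in H^\sigma$. Otherwise its graph is dense in $\mathcal H\oplus\mathcal H$.*

*(ii) If $\gamma$ is real and $\gamma^2\ge2$, the graph is dense unless $f\in H^s$ for every $s<1/2$. This is optimal: $V_0+\sum_{n\ge1}V_n/n$ is closable, although its coefficient sequence is not in $H^{1/2}$.*

*(iii) For every complex $\gamma$ there is a real number $s(\gamma)$ such that the graph is dense unless $f\in H^{s(\gamma)}$.*

The graph is dense precisely when the adjoint has domain $\{0\}$, and then no extension is closable. The adjoint is the maximal matrix operator $\sum\bar f_nV_{-n}(-\bar\gamma)$. Both parts of the theorem in [B1] therefore follow from (iii) with $f_n=z^{-n}$.

The transition at $\gamma^2=2$ is already visible for power laws. For real $\gamma$ we shall find that
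$$
V_0+\sum_{n\ge1}n^{-\alpha}V_n\ \text{ is closable}\iff \alpha>\gamma^2/2\ \text{ or }\ \alpha\ge1. \tag{1}
$$
We do not claim that the condition in (ii) is sufficient, or that our exponent in (iii) is optimal.

## 3 Dipole states

Constants may depend on $\gamma$, on Sobolev exponents and on fixed vectors, but not on mode indices. On $D$ we have $V_n(\gamma)^*=V_{-n}(-\bar\gamma)$ and $[a_l,V_n]=\gamma V_{n+l}$ for $l\neq0$.

Every vector in $\mathcal H_k$ has the form $Q\Omega$, with $Q$ a polynomial in the creation operators. We have
$$
V_nQ=\sum_{i=0}^kQ_iV_{n-i},\qquad \|Q\chi\|\le C\sum_R\|R\chi\|\quad(\chi\in D). \tag{2}
$$
Here the $Q_i$ are creation polynomials with $Q_0=Q$, and $R$ runs over finitely many monomials in the annihilation operators, including $1$. The inequality follows by Wick ordering $Q^*Q$.

Since $\sum_n\|V_{-n}\Omega\|^2q^n=(1-q)^{-|\gamma|^2}$, we have $\|V_{-n}\Omega\|\asymp\langle n\rangle^\sigma$ for $n\ge0$. By (2), $\|V_n\xi\|\le C\langle n\rangle^\sigma$ for each $\xi\in D$. Different energies are orthogonal, so $V(\gamma,f)$ is defined on $D$ exactly when $f_-\in H^\sigma$. If $f\in H^\sigma$, the adjoint is also defined on $D$, and $V(\gamma,f)$ is closable.

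Put $\theta=\gamma^2$ and
$$
e_m=V_{-m}(-\gamma)\Omega,\qquad e(g)=\sum_mg_me_m,\qquad \Psi_{n,m}=V_ne_m .
$$
For $l>0$ these vectors satisfy
$$
a_le_m=-\gamma e_{m-l},\qquad a_l\Psi_{n,m}=\gamma(\Psi_{n+l,m}-\Psi_{n,m-l}). \tag{3}
$$
The dipole state is
$$
E(z,w)=\exp\Big(\gamma\sum_{l\ge1}\frac{z^l-w^l}{l}a_{-l}\Big)\Omega,\qquad |z|,|w|<1 .
$$
Its component in $\mathcal H_j$ is $z^jP_j(w/z)$, where $P_j$ is a vector valued polynomial of degree at most $j$. If $U$ is the unitary involution which fixes $\Omega$ and changes the sign of every $a_l$, then
$$
P_j(x)=x^j\,UP_j(1/x). \tag{4}
$$
The product formula $V(\gamma,z)V(-\gamma,w)\Omega=(1-w/z)^{-\theta}E(z,w)$ gives
$$
F_j(x):=\sum_{m\ge0}\Psi_{m-j,m}x^m=(1-x)^{-\theta}P_j(x). \tag{5}
$$
In particular $\Psi_{m,m}=\kappa_m\Omega$ with $\kappa_m=\binom{m+\theta-1}{m}$. We have $|\kappa_m|\asymp m^{\operatorname{Re}\theta-1}$ unless $\theta$ is a negative integer, in which case $\kappa_m$ eventually vanishes.

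**Lemma 2.** *There are $p$ and $n_0$ such that*

*(i) $\|P_j(x)\|\le Cj^{1/2}|1-x|\,(1+j|1-x|)^p$ for $j\ge1$ and $|x|\le1+20/j$;*

*(ii) $\|\Psi_{n,m}\|\le C(m-n)^{1/2}m^{\operatorname{Re}\theta-2}(m/n)^p$ for $n_0\le n<m$;*

*(iii) $\|\Psi_{n,m}\|\le C\langle n\rangle^\sigma\langle m\rangle^p$ for all $n,m$.*

*Proof.* We may enlarge $p$ from one part to the next.

(i) The numbers $K_i=\|P_i(x)\|^2$ satisfy
$$
\sum_iK_iq^i=\exp\Big(|\gamma|^2\sum_{l\ge1}\frac{|1-x^l|^2}{l}q^l\Big)
=(1-q)^{-|\gamma|^2}\left[\frac{(1-qx)(1-q\bar x)}{1-q|x|^2}\right]^{|\gamma|^2}. \tag{6}
$$
Differentiation gives $jK_j=|\gamma|^2\sum_{l=1}^j|1-x^l|^2K_{j-l}$. For $l\le j$ we have $|1-x^l|\le C\min(1,l|1-x|)$. Hence $K_j\le Cj|1-x|^2\sum_{i<j}K_i$. By positivity of the coefficients,
$$
\sum_{i<j}K_i\le\exp\Big(|\gamma|^2\sum_{l\le j}\frac{|1-x^l|^2}{l}\Big)\le C(1+j|1-x|)^{2p}.
$$

(ii) Let $j=m-n$. We extract the coefficient in (5) with a Hankel contour, as in singularity analysis [FO]. The contour consists of the circle $|x-1|=1/m$ and both sides of $[1+1/m,\infty)$. For large $n_0$ nothing is contributed at infinity. By (4),
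$$
\|x^{-m-1}P_j(x)\|=|x|^{-n-1}\|P_j(1/x)\|.
$$
Part (i) bounds the contribution of the circle by $Cj^{1/2}m^{\operatorname{Re}\theta-2}$. Choose an integer $p'\ge\max(0,p+1-\operatorname{Re}\theta)$ and take $n_0\ge2p'+2$. With $x=1+y$, the cut contributes at most
$$
Cj^{1/2}m^{\operatorname{Re}\theta-1}\int_0^\infty(my)^{p'}(1+y)^{-n-1}dy\le Cj^{1/2}m^{\operatorname{Re}\theta-2}(m/n)^{p'+1}.
$$

(iii) We may assume $m\ge0$ and $j=m-n\ge0$. Let $|x|=r=1-1/(m+2)$. The last factor in (6) is holomorphic for $|q|<1/r$ and bounded there by $C\langle m\rangle^{|\gamma|^2}$. Thus
$$
K_j\le C\langle m\rangle^{|\gamma|^2}\sum_{i\le j}r^i\langle j-i\rangle^{2\sigma}.
$$
Since $\langle j-i\rangle^{2\sigma}\le\langle n\rangle^{2\sigma}(\langle m\rangle\langle i\rangle)^{2|\sigma|}$, this is at most $\langle n\rangle^{2\sigma}$ times a polynomial in $m$. Now apply Cauchy's estimate to (5) on $|x|=r$. $\square$

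The sharp exponent requires an orthogonality property as well.

**Lemma 3.** *Let $\gamma$ be real, let $j\ge20$, and let $\eta\in\mathcal H_j$ be a unit vector. Put*
$$
u_m=\langle\eta|\Psi_{m-j,m}\rangle,\qquad\lambda_m=j^{-2}(j-m-\theta)(j-m-\theta-1).
$$
*Then, with $C$ independent of $j$ and $\eta$,*
$$
\sum_{m\ge0}|\lambda_mu_m|^2\langle m\rangle^{-2\sigma}e^{-8m/j}\le Cj^{2\sigma}.
$$

The proof is given in the appendix. We can now derive the bilinear estimate.

**Lemma 4.** *Put $b=\operatorname{Re}\theta-1-s$. The inequality*
$$
\|V(\gamma,f)e(g)\|\le C\|f\|_{\sigma,s}\|g\|_b \tag{7}
$$
*holds for all finitely supported $f,g$ in each of the following cases:*

*(i) $\gamma$ is real, $s\le\sigma$ and $|s|<1/2$;*

*(ii) $\gamma$ is complex and $s$ is sufficiently negative.*

*Proof.* The component of $V(\gamma,f)e(g)$ in $\mathcal H_j$ is $\sum_mf_{m-j}g_m\Psi_{m-j,m}$. For $j=0$ the required bound follows from $|\kappa_m|\le C\langle m\rangle^{s+b}$.

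(i) Here $b=2\sigma-s\ge\sigma$. Put $\omega_n=\langle n\rangle^\sigma$ for $n\le0$ and $\omega_n=\langle n\rangle^s$ for $n>0$. With $u_m$ as in Lemma 3, it suffices to prove
$$
\sum_m|u_m|^2\omega_{m-j}^{-2}\langle m\rangle^{-2b}\le C \tag{8}
$$
uniformly in $j\ge1$ and $\eta$. Indeed, Cauchy–Schwarz then bounds the squared norm of the $j$-th component by $C\sum_m|\omega_{m-j}f_{m-j}|^2\langle m\rangle^{2b}|g_m|^2$, and we sum over $j$.

For $m\ge\max(2j,j+n_0)$, Lemma 2(ii) bounds the terms of (8) by $Cj/m^2$. This settles that range and any finite set of values of $j$. Assume from now on that $j\ge\max(20,n_0,4\theta+4)$.

For $m\le j/2$ we have $\lambda_m\ge1/16$ and $\omega_{m-j}\asymp j^\sigma$, so Lemma 3 applies. For the remaining range it is enough to show
$$
\sum_{-j/2<n<j}|u_{j+n}|^2\langle n\rangle^{-2s}\le Cj^{2b}. \tag{9}
$$
We do this by exchanging the two charges. Let $u(x)=\langle\eta|F_j(x)\rangle$, and let $\tilde u_l$ be the coefficients belonging to $U\eta$. By (4),
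$$
u(x)=(-x)^{-\theta}\sum_{l\ge0}\tilde u_lx^{j-l}\qquad(|x|>1,\ x\notin(1,\infty)).
$$
Put $\rho=e^{8/j}\le1+10/j$ and $m=j+n$. In
$$
m(m-1)u_m=\frac1{2\pi i}\oint u''(x)x^{1-m}dx
$$
integrate over the boundary of the crescent $\{|x|<\rho,\ |x-1|>\rho-1\}$. On the small circle, Lemma 2(i) and Cauchy's estimate give $|u''|\le Cj^{\theta+3/2}$, and $|x|^{1-m}$ is bounded. On the large circle insert the series above. The result is
$$
u_{j+n}=\frac{j^2\rho^{-n-\theta}}{m(m-1)}\,\widehat{h\varphi}(n)+O(j^{2\sigma-1/2}), \tag{10}
$$
where the hat denotes the Fourier coefficient and, for $0<\alpha<2\pi$,
$$
h(\alpha)=e^{-i\theta(\alpha-\pi)},\qquad\varphi(\alpha)=\sum_{l\ge0}\lambda_l\tilde u_l\rho^{-l}e^{-il\alpha}.
$$
The prefactor in (10) is bounded. The error term satisfies (9) because $s<1/2$.

Since $s\le\sigma$, we have $\langle l\rangle^{2\sigma-2s}\rho^{-l}\le Cj^{2\sigma-2s}$. Lemma 3 for $U\eta$ therefore gives $\|\hat\varphi\|_{-s}^2\le Cj^{2b}$. Multiplication by the indicator of an interval is bounded on the Sobolev spaces of order strictly between $-1/2$ and $1/2$ [S]. The same then holds for the piecewise smooth function $h$. This proves (9).

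(ii) Take $s\le-p$ so negative that $b>p+1/2$. For $j\ge1$ and $m=n+j$, Lemma 2(ii) gives
$$
\sum_{n\ge n_0}\|\Psi_{n,m}\|^2n^{-2s}m^{-2b}\le C\sum_{n\ge n_0}jm^{-2}(m/n)^{2p+2s}\le C.
$$
This handles the terms with $n\ge n_0$, as in (i). By Lemma 2(iii), the terms with $n<n_0$ have total norm at most
$$
C\|f\|_{\sigma,s}\sum_m|g_m|\langle m\rangle^p\le C\|f\|_{\sigma,s}\|g\|_b.\qquad\square
$$

## 4 Proof of Theorem 1

We first give a criterion valid in any graded Hilbert space $\bigoplus_{k\ge0}\mathcal H_k$ with finite dimensional $\mathcal H_k$. Let $A_n:\mathcal H_k\to\mathcal H_{k-n}$ be operators such that $A(f)=\sum f_nA_n$ is defined on the finite energy vectors whenever $f_-\in H^\sigma$.

**Lemma 5.** *Suppose that for every $k$ and $\xi\in\mathcal H_k$ there are vectors $\psi_m\in\mathcal H_{k+m}$, $m\ge m_0\ge1$, with the following properties:*

*(a) as $m\to\infty$, $A_m\psi_m\to\xi$ and $A_{m-j}\psi_m\to0$ for each $j\ge1$;*

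*(b) $\|\psi_m\|\le Cm^{-s}$;*

*(c) $\|A(f)\sum g_m\psi_m\|\le C\|f\|_{\sigma,s}\|g\|_{-s}$ for all finitely supported $f,g$.*

*If $f_-\in H^\sigma$ and $f_+\notin H^s$, then $A(f)$ has dense graph.*

*Proof.* Suppose that $\Phi\ne0$ lies in the domain of $A(f)^*$. Let $\xi\in\mathcal H_k$ be its nonzero component of lowest energy. Define
$$
S_M=\sum_{m=m_0}^Mm^{2s}|f_m|^2,\qquad g_m^M=\frac{m^{2s}\bar f_m}{S_M},\qquad \psi^M=\sum_{m=m_0}^Mg^M_m\psi_m .
$$
Then $S_M\to\infty$, and (b) gives $\|\psi^M\|^2\le C/S_M\to0$.

Let $\chi^M=A(f1_{n\le M})\psi^M$. Property (c) extends by passage to the limit to all $f$ with $\|f\|_{\sigma,s}<\infty$. Hence
$$
\|\chi^M\|^2\le C(1+S_M)/S_M,
$$
so these vectors are bounded.

For $j\ge0$ the component of $\chi^M$ in $\mathcal H_{k+j}$ is
$$
\sum_{m=m_0}^Mf_{m-j}g_m^M\,A_{m-j}\psi_m .
$$
Each coefficient $f_{m-j}g_m^M$ tends to zero as $M\to\infty$. For fixed $j$ their absolute sum stays bounded, by Cauchy–Schwarz. For $j=0$ their sum is one. By (a), the component therefore tends to $\delta_{j0}\xi$. Since $\chi^M$ is bounded and $\Phi$ has no components below energy $k$, we obtain
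$$
\langle\Phi|\chi^M\rangle\longrightarrow\|\xi\|^2>0 .
$$
On the other hand, $A(f)\psi^M-\chi^M$ has energy less than $k$. Thus
$$
\langle\Phi|\chi^M\rangle=\langle A(f)^*\Phi|\psi^M\rangle\longrightarrow0,
$$
a contradiction. $\square$

**Density of the graph.** Choose $s=\sigma$ in case (i) of the theorem, any $s\in[0,1/2)$ in case (ii), and $s$ sufficiently negative in case (iii). In each case $s\le\sigma\le b$ and Lemma 4 applies.

Suppose first that $\theta$ is not a negative integer. For $\xi=Q\Omega$ take $\psi_m=\kappa_m^{-1}Qe_m$. By (2),
$$
V_{m-j}\psi_m=\kappa_m^{-1}\sum_iQ_i\Psi_{m-j-i,m}.
$$
For $j\ge0$ the term with $j=i=0$ equals $\xi$, and every other term is $O(1/m)$ by Lemma 2(ii). This proves (a). Equations (2) and (3) give $\|Qe_m\|\le Cm^\sigma$, which proves (b) because $\sigma\le b$.

The same equations bound $\|V(\gamma,f)Qe(g)\|$ by a finite sum of terms $C\|V(\gamma,f')e(g')\|$, where $f'$ and $g'$ are fixed translates of $f$ and $g$. Translations are bounded in our norms, so (7) gives (c). Lemma 5 now applies.

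It remains to treat $\theta=-N$ with $N$ a positive integer. Replace $e_m$ by $e'_m=\sum_{l=1}^ma_{-l}e_{m-l}/l$. Then
$$
a_le'_m=e_{m-l}-\gamma e'_{m-l},\qquad
V_ne'_m=\sum_{l=1}^m\frac{a_{-l}\Psi_{n,m-l}-\gamma\Psi_{n-l,m-l}}{l}. \tag{11}
$$
By (3) and $\|a_{-l}\chi\|\le\sqrt l\,\|\chi\|+\|a_l\chi\|$, Lemma 2(iii) holds for $V_ne'_m$ with a larger $p$.

Now $F_j$ is a polynomial of degree at most $j+N$, so $\Psi_{n,m}=0$ for $n>N$. For such $n$, the vector $V_ne'_m$ is the coefficient of $x^m$ in $\gamma\log(1-x)F_{m-n}(x)$. The Hankel contour can be collapsed onto $[1,\infty)$, where the logarithm has a constant jump. The interval $[1,1+1/m]$ obeys the bound previously found for the small circle. Hence Lemma 2(ii) also holds for $V_ne'_m$. Moreover $V_me'_m=\kappa'_m\Omega$ with $|\kappa'_m|\asymp m^{-N-1}$ for $m>N$.

These are all the facts used in Lemma 4(ii), so (7) holds for both $e$ and $e'$. Take $\psi_m=Qe'_m/\kappa'_m$. Properties (a) and (c) follow as before, using (11). Since $\|Qe'_m\|$ grows at most like a power of $m$ that is independent of $Q$, by (2) and (11), property (b) holds for sufficiently negative $s$.

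**Closable operators.** Sufficiency in (i) was shown in Section 3. For the example in (ii), let $\phi(x)=\sum_{l\ge1}\phi_lx^l$ satisfy $\sum l|\phi_l|^2<\infty$, and put $B=\sum\phi_la_l$. The operator $e^B$ is a bijection of $D$, and
$$
e^BV_0e^{-B}=V(\gamma,f),\qquad\text{where }\ \sum_nf_nx^n=e^{\gamma\phi(x)} .
$$
On $D$ the product $e^{-B^*}e^B$ is a nonzero multiple of a unitary Weyl operator. Thus $e^{-B^*}D$ is dense. For $\chi,\xi\in D$,
$$
\langle e^{-B^*}\chi|V(\gamma,f)\xi\rangle=\langle\chi|V_0e^{-B}\xi\rangle=\langle e^{-B^*}V_0^*\chi|\xi\rangle .
$$
So $V(\gamma,f)$ has a densely defined adjoint and is closable.

This applies to every zero-free holomorphic function $F=\sum_{n\ge0} f_nx^n$ on the disc with $F(0)=1$ and $\int|F'/F|^2\,dA<\infty$. Take
$$
F(x)=\log\frac e{1-x}=1+\sum_{n\ge1}\frac{x^n}{n} .
$$
Its real part is positive, and $|F'/F|^2\le|1-x|^{-2}\log^{-2}(e/|1-x|)$ is integrable. This completes the proof of Theorem 1. $\square$

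To finish (1), let $\alpha>1$ and $F=1+\sum n^{-\alpha}x^n$. We have $n^{-\alpha}=\int t^{n-1}d\nu(t)$ for a probability measure $\nu$ on $(0,1)$. Hence $\operatorname{Re}F\ge1-\int(1+t)^{-1}d\nu>0$. Since $F'$ is square integrable over the disc, the same construction applies. The other cases of (1) follow from Theorem 1 and the example just given.

## 5 Extension to unitary vertex operator algebras

Let $\mathcal V=\bigoplus_{d\ge0}\mathcal V_d$ be a simple unitary vertex operator algebra, so that $\mathcal V_0=\mathbb C\Omega$ [CKLW]. Let $W=\bigoplus_{k\ge0}W_k$ be an irreducible unitary module, graded from its lowest weight. Write $Y(z^{L_0}v,z)=\sum v_nz^{-n}$ and $v(f)=\sum f_nv_n$, with domain $W$ in the Hilbert completion of $W$.

**Theorem 6.** *Let $v\in\mathcal V$ have highest nonzero component of weight $d\ge1$, and let $f_-\in H^{d-1/2}$. Then $v(f)$ is defined on $W$, and its graph is dense unless $f\in H^s$ for every $s<1/2$. For each $d$ there is an example in which $v(f)$ is closable and $f\notin H^{1/2}$.*

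No rationality or energy bounds are assumed. The theorem covers, for example, the currents of WZNW models at positive integer level, the stress tensor, and all nonconstant fields of the Moonshine module.

*Proof.* We use two standard formulas [CKLW]. First, $u_n^*=u^\dagger_{-n}$ on $W$, where $u^\dagger=e^{L_1}(-1)^{L_0}\Theta u$ and $\Theta$ is the PCT operator. Second, for $u\in\mathcal V_{\le e}$ and $w\in\mathcal V_{\le d}$, the Borcherds formula is a finite sum
$$
[u_n,w_{-m}]=\sum_\nu p_\nu(n)\,y^\nu_{n-m},\qquad y^\nu\in\mathcal V_{d_\nu},\quad \deg p_\nu+d_\nu\le e+d-1. \tag{12}
$$
Let $e,d\ge1$ and $\xi\in W_k$. For $n<-k$ we have $\|u_n\xi\|^2=\langle\xi|[u^\dagger_{-n},u_n]\xi\rangle$. Hence
$$
\|u_n\xi\|\le C\langle n\rangle^{e-1/2}. \tag{13}
$$
In particular $v(f)$ is defined on $W$. For $n\ge0$ and $m\ge1$ we claim that
$$
\big\|u_nw_{-m}\xi-\delta_{nm}\langle\Omega|u_mw_{-m}\Omega\rangle\,\xi\big\|\le Cm^{e+d-2}\langle m-n\rangle^{1/2}. \tag{14}
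$$
Only $n\le m+k$ matters. The subtracted term is the contribution of $d_\nu=0$ to (12). By (13), each other term of the commutator is at most $Cm^{e+d-1-d_\nu}\langle m-n\rangle^{d_\nu-1/2}$. Finally, $w_{-m}u_n\xi$ vanishes for $n>k$ and is $O(m^{d-1/2})$ otherwise. This proves (14).

Put $\kappa_m=\|v^\dagger_{-m}\Omega\|^2$. Expand $v^\dagger$ in $L_{-1}$-derivatives of orthonormal quasi-primary vectors. A unit quasi-primary vector of weight $e\ge1$ contributes $\binom{m+e-1}{2e-1}$, and each derivative multiplies its mode by a linear factor in $m$. Different quasi-primary vectors contribute orthogonally. Hence $\kappa_m\asymp m^{2d-1}$ for large $m$.

We apply Lemma 5 with $\sigma=d-1/2$, $s<1/2$ and $\psi_m=v^\dagger_{-m}\xi/\kappa_m$. Properties (a) and (b) follow from (14) and (13). With $\psi=\sum_{m\ge1}g_mv^\dagger_{-m}\xi$, property (c) becomes
$$
\|v(f)\psi\|\le C\|f\|_{\sigma,s}\|g\|_{2d-1-s}. \tag{15}
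$$

For $r<1/2$ and $j\ge-k$, the sums
$$
\sum_{n\ge0,\ n+j\ge1}\langle j\rangle\langle n\rangle^{-2r}(n+j)^{2r-2}
$$
are bounded uniformly in $j$. Use (14) and Cauchy–Schwarz at each energy, as in Lemma 4. For $u\in\mathcal V_{\le d}$ and $f$ supported in $n\ge0$ this gives
$$
\|u(f)\psi\|\le C\|f\|_r\|g\|_{2d-1-r}. \tag{16}
$$
This proves (15) for $f_+$.

Now let $T=v(f_-)$ with $\|f_-\|_\sigma=1$, and fix $r\in(s,1/2)$. Suppose first that $g$ is supported in $[M,2M)$ and $\|g\|_0=1$. We have
$$
\|T\psi\|^2=\|T^*\psi\|^2+\sum_\nu\sum_{n,n'\ge0}\bar f_{-n}f_{-n'}\,p_\nu(n)\,\langle\psi|y^\nu_{n-n'}\psi\rangle ,
$$
where (12) is applied to $[v^\dagger_n,v_{-n'}]$. By (16), $\|T^*\psi\|\le CM^{2d-1-r}$. The terms with $d_\nu=0$ contribute at most $C\|\psi\|^2\le CM^{2d-1}$.

Let $d_\nu\ge1$. The expectation $\langle\psi|y^\nu_i\psi\rangle$ vanishes for $|i|\ge M$. For $0\le i<M$, (13) and (14) bound it by $CM^{2d+d_\nu-2}$, and taking adjoints gives the same bound for negative $i$. The terms with $n\le2M$ thus contribute at most
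$$
CM^{4d-3}\Big(\sum_{0\le n\le3M}|f_{-n}|\Big)^2\le CM^{4d-3}\log(2M),
$$
because $\sigma\ge1/2$. For $n>2M$ and $|n-n'|<M$ we have $|p_\nu(n)|\le CM^{-d_\nu}(nn')^\sigma$. These terms contribute at most $CM^{2d-1}$.

Altogether $\|T\psi\|\le CM^{2d-1-r}$. Splitting a general $g$ into dyadic blocks proves (15), since $\sum_{M=2^i}M^{s-r}<\infty$.

For the example take the lattice algebra of $\gamma\mathbb Z$ with $\gamma^2=2d$, and let $v=e^\gamma$. Then $[a_l,v_n]=\gamma v_{n+l}$, and the conjugation argument of Section 4 shows that $v_0+\sum_{n\ge1}v_n/n$ is closable. $\square$

For point insertions we can also treat fields which change the sector. Let $\mathcal Y\ne0$ be an intertwining operator [FHL] of type $\binom{W^3}{W^1\,W^2}$ between irreducible unitary modules. Assume that every series $\mathcal Y(w,z)\xi$ converges in norm for $0<|z|<1$, so that the operators are defined. This holds if $\mathcal V$ is rational and $C_2$-cofinite, since the squared norm is then a convergent product of $\mathcal Y$ and its adjoint intertwiner [H, G]. The primary fields of unitary minimal and WZNW models are therefore included.

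**Theorem 7.** *If $w\in W^1$ is homogeneous, $L_{-1}w\ne0$ and $0<|z|<1$, then $\mathcal Y(w,z)$, with domain $W^2$, has dense graph.*

*Proof.* Let $\Phi$ lie in the domain of the adjoint, and let $\xi\in W^2$. We use the bound $\|L_{-N}\chi\|\le CN^{3/2}\|(1+L_0)\chi\|$ of [GW]. It applies to $\xi$, and also to $\mathcal Y(w,z)\xi$ by convergence at a larger radius. Hence
$$
z^N\langle\Phi|[L_{-N},\mathcal Y(w,z)]\xi\rangle=\sum_{i\ge0}\binom{1-N}{i}z^{1-i}\langle\Phi|\mathcal Y(L_{i-1}w,z)\xi\rangle
$$
tends to zero as $N\to\infty$. The right side is a polynomial in $N$, so it vanishes identically.

Its value at $N=1$ shows that $\Phi\perp\mathcal Y(w',z)W^2$, where $w'=L_{-1}w$. Then $\Phi$ lies in the domain of $\mathcal Y(w',z)^*$, and the argument can be repeated. All derivatives of $\langle\Phi|\mathcal Y(w',x)\xi\rangle$ therefore vanish at $x=z$. It follows that each homogeneous component of $\Phi$ lies in
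$$
K=\{\eta\in W^3:\ \langle\eta|\mathcal Y(w',x)\xi\rangle\equiv0\text{ for all }\xi\in W^2\}.
$$
For $\eta\in K$ and $u\in\mathcal V$, weak commutativity gives $(y-x)^l\langle\eta|Y(u,y)\mathcal Y(w',x)\xi\rangle=0$ for some $l$. The series is truncated below in $x$, so the factor can be cancelled. By unitarity $K$ is a submodule.

If $K=W^3$, then $\mathcal Y(w',x)=0$. The kernel of $\mathcal Y$ in $W^1$ is a submodule, so this would force $\mathcal Y=0$. Hence $K=0$ and $\Phi=0$. $\square$

## 6 Appendix: Proof of Lemma 3

The terms $m=0,1$ are covered by Lemma 2(iii). For the others we apply Schur's test to the four-point function.

Put $\delta=1/j$, and let $t$ run over the numbers $2\delta,4\delta,8\delta,\dots$ not exceeding $1/2$. Let $\Sigma$ be the union of the tori $|z|=1-\delta$, $|w|=1-t$, with measure $d\mu=|dz||dw|/(\delta t)$. On $\Sigma$ define the single valued function
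$$
Z(z,w)=(\delta t)^{2+\theta/2}\,z^\theta\,\partial_z^2\partial_w^2\Big[z^{-\theta}(1-w/z)^{-\theta}\big(E(z,w)-\Omega\big)\Big].
$$
We shall prove
$$
\sup_{(z,w)\in\Sigma}\int_\Sigma|\langle Z(z',w')|Z(z,w)\rangle|\,d\mu(z',w')\le C \tag{17}
$$
uniformly in $j$.

**The lemma follows from (17).** Schur's test for this Gram kernel gives $\int|\langle\eta|Z\rangle|^2d\mu\le C$. By (5),
$$
\langle\eta|Z\rangle=(\delta t)^{2+\theta/2}j^2\sum_{m\ge2}m(m-1)\lambda_mu_m\,z^{j-m-2}w^{m-2}.
$$
Use Parseval's identity and $|z|^{2(j-m-2)}\ge(1-\delta)^{2j}\ge c>0$. We get
$$
\sum_{m\ge2}|\lambda_mu_m|^2\,m^4\sum_tt^{3+\theta}(1-t)^{2m}\le Cj^{2\sigma}.
$$
For $m\le j/2$ keep the term with $1/(2m)<t\le1/m$, and for $m>j/2$ keep $t=2\delta$. In both cases $m^4t^{3+\theta}(1-t)^{2m}\ge c\,m^{-2\sigma}e^{-8m/j}$, as required.

**A bound for the kernel.** We have $\langle E(z',w')|E(z,w)\rangle=R^\theta$, where
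$$
R=\frac{(1-z\bar w')(1-w\bar z')}{(1-z\bar z')(1-w\bar w')}=1+\zeta,\qquad
\zeta=\frac{(z-w)(\bar z'-\bar w')}{(1-z\bar z')(1-w\bar w')}.
$$
The identity $R=1+\zeta$ is the $2\times2$ Cauchy determinant formula (compare [CS]).

Here $\log R$ is the signed sum of four principal logarithms, each with imaginary part in $(-\pi/2,\pi/2)$. When the four points are distinct and lie on the unit circle, $R$ is a real cross ratio. So $\operatorname{Im}\log R\in\{0,\pm\pi\}$ there. The Poisson formula for this bounded function gives $|\operatorname{Im}\log R|\le\pi$ inside.

Define $d(z,w)=|z-w|$ and $d(z',w')=|z'-w'|$. For an unprimed point $x$ and a primed point $y$ put $d(x,y)=|1-x\bar y|$. For each of the four points $x$, let $t_x=1-|x|$ and let $d_x$ be the least of its three distances. Then $t_x/2\le d_x\le2$.

Move each variable $x$ by at most $d_x/10$, treating $z,w,\bar z',\bar w'$ as independent. Each of the six factors whose moduli define $d$ changes by at most a quarter of its modulus. Thus
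$$
G=(z-w)^{-\theta}(\bar z'-\bar w')^{-\theta}(R^\theta-1)
$$
continues holomorphically to this polydisc. On it,
$$
|\operatorname{Im}\log R|\le\pi+4\arcsin\tfrac14<\tfrac{3\pi}2 .
$$
Wherever $|\zeta|\le1/2$, the logarithm must therefore be the principal one. Throughout the polydisc we obtain
$$
|R^\theta-1|\le C(1+|\zeta|)^\theta\min(1,|\zeta|).
$$
Put $\varepsilon=\min(t/t',t'/t)^{1/2}$. At the centre of the polydisc,
$$
\frac{\delta\sqrt{tt'}\,(1+|\zeta|)}{d(z,w)d(z',w')}
=\frac{\delta\sqrt{tt'}}{d(z,w)d(z',w')}+\frac{\delta\sqrt{tt'}}{d(z,z')d(w,w')}\le3\varepsilon .
$$
Cauchy's estimate for two derivatives of $G$ in each variable now yields
$$
|\langle Z(z',w')|Z(z,w)\rangle|\le C\varepsilon^\theta J,\qquad J=\min(1,|\zeta|)\prod_x(t_x/d_x)^2 .
$$
Since $\sum_{t'}\varepsilon^\theta\le C$, it remains to bound the integral of $J$ over each primed torus uniformly.

**Integration.** For any two of the four points, $d(x,y)\ge c\,(t_x+|\arg(x/y)|)$. Hence, with $y$ fixed,
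$$
\int\Big(\frac{t_x}{d(x,y)}\Big)^2\frac{|dx|}{t_x}\le C. \tag{18}
$$
Divide the torus according to the nearest neighbours of $z'$ and $w'$.

Suppose that one primed point $x$ has an unprimed nearest neighbour. Keep only the two primed factors of $J$, the others being bounded. Apply (18) first to the other primed point and then to $x$.

Otherwise $d_{z'}=d_{w'}=d(z',w')$. Let $\Delta=\min(d(z,z'),d(w,z'))$. For unprimed $x$,
$$
d(x,z')\le d(x,w')+d(z',w')\le2d(x,w'),
$$
so all four mixed distances are at least $\Delta/2$. If $d_z=d(z,w)$, then $|\zeta|\le2d_zd_{z'}/\Delta^2$. If not, then $d_z\ge\Delta/2$. In both cases
$$
J\le C\Big(\frac\delta\Delta\Big)^2\Big(\frac{t'}{d(z',w')}\Big)^2 .
$$
Apply (18) first to $w'$ and then to $z'$. This proves (17) and the lemma. $\square$
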